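# Optimal Berry Phase Estimation without Controlled or Reversed Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic algorithms for the Berry phase condition the evolution on an ancilla, and several also run it backward in time. We show that neither operation is needed. Two copies of the ground state share the time slices of one uncontrolled forward sweep. The dynamical phase then cancels identically, and the Berry phase is obtained modulo $2\pi$ with no symmetry assumption. For analytic loops with gap $\Delta$ and derivative bound $\Lambda$, precision $\varepsilon$ takes total evolution time $\tilde O(\Lambda/(\Delta^2\varepsilon))$. This Heisenberg-limited cost is optimal up to logarithms, even among algorithms that use control and reversal. For loops of which only the speed is bounded, we determine the cost without reversal up to a constant factor. It scales as $\varepsilon^{-2}$, and the optimal algorithm tolerates arbitrary timing errors.

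---

A quantum simulator can carry a gapped ground state around a closed path of Hamiltonians. The state returns with a Berry phase [1], which underlies the topological classification of band insulators [2] and of interacting spin systems [3]. Two obstacles stand in the way of measuring this phase. It is a global phase, and it comes with a dynamical phase that is usually far larger.

Murta, Catarina and Fernández-Rossier [4] addressed the first obstacle by controlling the whole evolution with an ancilla. They addressed the second by running half of the loop backward in time. This requires the energy to be symmetric along the loop. Otherwise their method gives the phase only modulo $\pi$.

Hayakawa, Sakamoto and Kiumi [5] removed the symmetry requirement by applying phase estimation to two rescaled evolutions, each of duration $O(\Lambda^2/(\Delta^3\varepsilon))$ (see Ref. [6]). Kiumi [6] combined evolutions under $\pm H$ with Richardson extrapolation, using $O(\varepsilon^{-2})$ Hadamard tests of duration $O(\varepsilon^{-1/(2r+2)})$ for any fixed $r$. That work left open an algorithm whose total cost is optimal in both the gap and the precision. Related work treats the hardness of the problem [5,7], and a nearly optimal algorithm for the Chern number that uses two ground-state copies and quantum signal processing [8].

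The algorithms of Refs. [4–6] all use controlled evolution, and they need the dynamical phase to be reproducible. These are real demands. Control cannot be added to an unknown evolution [9], and an unknown evolution is costly to reverse. Tang and Wright showed that control matters only for global-phase information [10], but that amplitude estimation loses its Heisenberg scaling without inverses [11].

In this Letter we estimate the Berry phase using forward, uncontrolled evolution alone. For analytic loops we reach the Heisenberg limit, which answers the question of Ref. [6] up to logarithms. We also prove that without reversal some such regularity is necessary.

The problem is as follows. Let $U(s)$ be a continuously differentiable family of finite-dimensional unitaries with period 1. It has a simple eigenvalue $\lambda(s)$ at distance at least $\gamma\in(0,1]$ from the rest of the spectrum. Let $\psi(s)$ be a periodic unit eigenvector and $P(s)$ its projector. Given copies of $\psi(0)$, we want

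$$\theta=i\int_0^1\langle\psi(s)|\psi'(s)\rangle\,ds \pmod{2\pi} \tag{1}$$

within $\varepsilon\le1$, with probability at least $2/3$. A *call* applies $U(s)$ to one fixed register, for a classically chosen $s$. Each call may carry its own unknown global phase. We consider two classes of loops, whose parameters are known:

- A loop has *speed at most* $v\ge1$ if $\|P'(s)\|\le v$ for all $s$.
- A loop is *$\sigma$-analytic*, with $\sigma\le1$, if $U$ extends analytically to $|\mathrm{Im}\,s|<\sigma$ with $\|U'(s)\|\le\gamma/\sigma$ there.

For a Hamiltonian loop, take $U=e^{-i\tau H}$ with a short time step $\tau$. If the gap is at least $\Delta$ and $\|H'\|\le\Lambda$ with $\Lambda\ge\Delta$, then $\gamma=\tau\Delta/2$ and $v=\Lambda/\Delta$. If the bound on $H'$ holds in a complex strip, then $\sigma=\Delta/(4\Lambda)$ (Sec. I of the Supplemental Material).

Our circuit has a control qubit in $|+\rangle$ and two registers in $\psi(0)$. The device applies slices $V_1,V_2,\dots$ to the first register as $s$ advances. Each even slice is preceded and followed by a controlled SWAP of the registers. The circuit therefore equals

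$$|0\rangle\langle0|\otimes(\cdots V_3V_2V_1)\otimes\mathbb 1\;+\;|1\rangle\langle1|\otimes(\cdots V_5V_3V_1)\otimes(\cdots V_6V_4V_2). \tag{2}$$

Every slice occurs exactly once in each branch, so the two branches have the same dynamical phase. In the first branch one copy goes around the loop. In the second, both copies do. In the adiabatic limit the geometric phases are $\theta$ and $2\theta$, and the control qubit records their difference $\theta$.

We call this *time sharing*. Kitaev's swap construction of a controlled gate [12] does not apply here, because the idle copy $\psi(0)$ is not an eigenstate of $U(s)$. Like Ref. [5], Eq. (2) compares two rates of traversal. It does so within one sweep, which is why no control is needed.

**Theorem 1.** *For loops of speed at most $v$, time sharing estimates $\theta$ with $O(v^2/(\gamma\varepsilon^2))$ calls. This remains true if each slice is multiplied by an unknown unitary that has the current $\psi(s)$ as an eigenvector and is fixed independently of the algorithm's random choices.*

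The slices have random lengths, as in the randomized adiabatic method of Boixo, Knill and Somma [13]. The second statement covers timing errors of any size.

**Theorem 2.** *For $\sigma$-analytic loops, time sharing estimates $\theta$ with*

$$O\!\left(\frac{1}{\sigma\gamma\varepsilon}\log^4\frac{2}{\sigma\varepsilon}\right) \tag{3}$$

*calls. For Hamiltonians, the total evolution time is $\tilde O(\Lambda/(\Delta^2\varepsilon))$.*

Both algorithms run $O(\log^2(2/\varepsilon))$ circuits. The two input copies need only be within trace distance $1/8$ of $\psi(0)^{\otimes2}$.

The difficulty in Theorem 2 is that a fast sweep acquires nonadiabatic phases that can exceed $2\pi$. Richardson extrapolation with real weights cannot be applied directly to phases known only modulo $2\pi$. We instead concatenate $2n-1$ sweeps with step sizes and weights

$$\delta_j=\delta_*\sin^2\frac{\pi j}{2n},\qquad c_j=(-1)^{j+1},\qquad j=1,\dots,2n-1. \tag{4}$$

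A weight of $-1$ is realized by exchanging the roles of the two control values. The weights sum to one and cancel the first $n-1$ orders of the error inside the circuit.

The analysis follows the idea of superadiabatic iteration [14], with a schedule that flattens at its ends [15]. Chebyshev nodes were used for well-conditioned extrapolation in Ref. [16]. Discrete adiabatic theorems appear in Refs. [17]. We need control of the phase with explicit gap dependence, so we prove our own.

**Theorem 3.** *Allow controlled calls, superpositions over $s$, arbitrary ancillas and unlimited copies of $\psi(0)$. For sufficiently small $\varepsilon$ and sufficiently large dimension, the worst-case number of calls is:*

*(a) $\Omega(v^2/(\gamma\varepsilon^2))$ for loops of speed at most $v$;*

*(b) $\Omega(\gamma^{-1}\varepsilon^{-1-1/(2\beta-1)})$ for loops with $\|U^{(j)}\|\le\gamma$ for $1\le j\le\beta$, for each fixed integer $\beta\ge1$;*

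*(c) $\Omega\big(\log(1/(\sigma\varepsilon))/(\sigma\gamma\varepsilon)\big)$ for $\sigma$-analytic loops.*

*If calls to $U(s)^{-1}$ are also allowed, $\sigma$-analytic loops still require $\Omega(1/(\sigma\gamma\varepsilon))$ calls.*

Thus Theorem 1 is optimal among forward algorithms, and Theorem 2 is optimal up to logarithms even with control and reversal. By (b), no finite degree of smoothness gives Heisenberg scaling without reversal. The proof is a hybrid argument [18], in the spirit of the lower bounds for faulty oracles [19] and for oracles without inverses [11]. Its main step is an exact orthogonality between the signals left by different forward calls.

We now return to the two models of Ref. [4], the Su–Schrieffer–Heeger chain and the dimerized Heisenberg ring. Both loops are trigonometric polynomials of degree one, so Theorem 2 applies whenever they are gapped. For Hatsugai's twist of a bond of strength $J$, we have $\Lambda=O(J)$ at every ring size. The phase is $0$ or $\pi$. For $\Delta\le J$, one run of the sequence (4) decides it with probability at least $7/8$, in evolution time $O(J\Delta^{-2}\log^4(2J/\Delta))$.

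For an unquantized phase, one can also repeat the sequence (4) in $O(\varepsilon^{-2})$ separate runs, with inputs accurate to $O(\varepsilon)$. Each run then lasts a time polylogarithmic in $1/\varepsilon$, in place of the power law of Ref. [6].

The price of the method is a second register and the controlled SWAPs. Each SWAP takes one Fredkin gate per system qubit and does not depend on $H$. Two questions remain open: the exact power of the logarithm in Eq. (3), and whether the bound (b) is attained for $\beta\ge2$.

In summary, sharing one forward sweep between two copies of the ground state removes the dynamical phase exactly. It gives the full Berry phase at the optimal forward cost for loops of bounded speed, and at the Heisenberg limit, up to logarithms, for analytic loops.

---

# Supplemental Material

Throughout, $C$ denotes an absolute constant that may change from line to line. We write $W=U/\lambda$ and $Q=\mathbb 1-P$. Let $\varphi(s)$ be the parallel transport of $\psi(0)$. It satisfies

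$$\varphi'=P'\varphi,\qquad \langle\varphi|\varphi'\rangle=0,\qquad \varphi(M)=e^{iM\theta}\psi(0)\quad(M\in\mathbb N).$$

## I. Time-Sharing Circuit

### i. Cancellation of the dynamical phase

Multiplying one slice by a phase multiplies both terms of Eq. (2) by that phase. We may therefore divide each slice by its eigenvalue on $\psi(s)$, and in particular replace $U$ by $W$. This is only a step of the analysis, and the algorithm never needs $\lambda$.

The output then has the form $(|0\rangle x_0+|1\rangle x_1)/\sqrt2$. On the control qubit,

$$\langle X\rangle+i\langle Y\rangle=\langle x_0|x_1\rangle .$$

If $y_0,y_1$ are unit vectors, this differs from $\langle y_0|y_1\rangle$ by at most $\|x_0-y_0\|+\|x_1-y_1\|$. An input error of $1/8$ in trace distance changes it by at most $1/4$.

### ii. Readout

We use the following form of robust phase estimation [20].

**Lemma 1.** *Let $K\ge0$ be the least integer with $2^K\ge\pi/(3\varepsilon)$. Suppose that for each $M=2^j\le2^K$, a possibly random circuit with at most $AM^b$ calls satisfies $|\mathbb E\langle x_0|x_1\rangle-e^{iM\theta}|\le1/4$, where $b\in\{1,2\}$. Then $\theta$ can be estimated with $O(A\varepsilon^{-b})$ calls in $O(\log^2(2/\varepsilon))$ runs, even with the input error above.*

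*Proof.* At level $j$, measure $X$ and $Y$ in $O(K-j+1)$ runs each. By Hoeffding's inequality, the complex sample mean is within $1/4$ of its expectation, except with probability $2^{-(K-j+1)}/3$. So with probability at least $2/3$, at every level it is within $3/4$ of $e^{i2^j\theta}$. Its argument $\alpha_j$ is then at distance less than $\pi/3$ from $2^j\theta$.

Set $\theta_0=\alpha_0$. Let $\theta_j$ be the solution of $2^j\theta_j=\alpha_j \pmod{2\pi}$ that is nearest to $\theta_{j-1}$. Suppose that $\theta_{j-1}$ is within $\pi/(3\cdot2^{j-1})$ of $\theta$. One solution is closer than $\pi/(3\cdot2^j)$ to $\theta$, and hence closer than $\pi/2^j$ to $\theta_{j-1}$. The solutions are $2\pi/2^j$ apart, so this one is selected. By induction, $\theta_K$ is within $\varepsilon$ of $\theta$. The cost is $O(\sum_j(K-j+1)A2^{jb})=O(A\varepsilon^{-b})$. ∎

### iii. Hamiltonian loops

Choose $\tau$ with $\tau\Delta\le1$ and $\tau(E_{\max}-E_0)\le\pi$ along the loop. The eigenvalue $e^{-i\tau E_0}$ is then at distance at least $2\sin(\tau\Delta/2)\ge\tau\Delta/2=\gamma$ from the others. First-order perturbation theory gives $\|P'\|\le\Lambda/\Delta$.

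Suppose that $H$ is analytic with $\|H'\|\le\Lambda$ for $|\mathrm{Im}\,s|<\sigma=\Delta/(4\Lambda)$. Duhamel's formula gives $\|U'\|\le\tau\Lambda e^{\tau\Lambda\sigma}\le2\tau\Lambda=\gamma/\sigma$ in that strip. The evolution time is $\tau$ times the number of calls.

## II. Loops of Bounded Speed

**Lemma 2.** *Let $0=t_0\le t_1\le\dots\le t_{p+1}=M$ have spacings at most $h$, and put $d=vh$. Let $Y_1,\dots,Y_p$ be independent random unitaries with $Y_j\varphi(t_j)=\varphi(t_j)$ and $\|\mathbb E\,Y_jQ(t_j)\|\le1/2$. Then*

$$\mathbb E\,\|Y_p\cdots Y_1\varphi(0)-\varphi(M)\|^2\le3(p+1)d^2 .$$

*Proof.* Write $\varphi_j=\varphi(t_j)$. We have $\|\varphi_j-\varphi_{j-1}\|\le d$. Since $\langle\varphi'|\varphi\rangle=0$,

$$|\langle\varphi_j|\varphi_{j-1}\rangle-1|=\Big|\int_{t_{j-1}}^{t_j}\langle\varphi'(t)|\varphi_{j-1}-\varphi(t)\rangle\,dt\Big|\le d^2/2 .$$

Decompose $\mathbb E\,Y_j\cdots Y_1\varphi_0=a_j\varphi_j+e_j$ with $e_j\perp\varphi_j$. Then $|a_j|\le1$, $a_0=1$ and $e_0=0$. Independence gives $\|e_j\|\le(d+\|e_{j-1}\|)/2$, so $\|e_j\|\le d$. It also gives

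$$a_j=a_{j-1}\langle\varphi_j|\varphi_{j-1}\rangle+\langle\varphi_j-\varphi_{j-1}|e_{j-1}\rangle .$$

Hence $|a_j-a_{j-1}|\le3d^2/2$. The same formula with $j=p+1$ defines $a_{p+1}=\mathbb E\langle\varphi(M)|Y_p\cdots Y_1\varphi_0\rangle$. The mean square error is $2-2\,\mathrm{Re}\,a_{p+1}\le3(p+1)d^2$. ∎

*Proof of Theorem 1.* For $M$ laps, take $N=\lceil700v^2M^2\rceil$ and $s_k=kM/(2N)$ for $k=1,\dots,2N$. Set $V_k=U(s_k)^{m_k}$, with the $m_k$ independent and uniform in $\{1,\dots,m\}$, where $m=\lceil4/\gamma\rceil$. Every eigenvalue $z$ of $W$ on the range of $Q$ satisfies

$$|\mathbb E\,z^{m_k}|\le\frac{2}{m|1-z|}\le\frac12 .$$

The hypotheses of Lemma 2 therefore hold. They still hold if each slice is multiplied by a fixed unitary with eigenvector $\psi(s_k)$ and then divided by its eigenvalue on that vector.

Apply the lemma to all slices, with $p=2N$ and $h=M/(2N)$. Apply it also to the odd slices and to the even slices, each with $p=N$ and $h=M/N$. The three root-mean-square errors add to at most

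$$(3/2+2\sqrt6)\,vM/\sqrt N\le1/4 .$$

The ideal branch vectors are $e^{iM\theta}\psi(0)^{\otimes2}$ and $e^{2iM\theta}\psi(0)^{\otimes2}$. The circuit makes at most $2Nm=O(v^2M^2/\gamma)$ calls. Lemma 1 with $b=2$ completes the proof. ∎

## III. Analytic Loops

### i. Spectral data in a complex strip

We use the schedule $s(u)=1/(1+e^{-u})$ and regard $U,W,P,\varphi$ as functions of $u$. Write $x=\mathrm{Re}\,u$. For $|\mathrm{Im}\,u|\le1$ we have $|s'(u)|=1/(4|\cosh(u/2)|^2)\le e^{-|x|}$. Hence $U$ is analytic for $|\mathrm{Im}\,u|<\sigma$, with $\|U'(u)\|\le(\gamma/\sigma)e^{-|x|}$.

For $|\mathrm{Im}\,u|<\sigma/4$ we have $\|U(u)-U(x)\|\le\gamma/4$. On the circle $|\zeta-\lambda(x)|=\gamma/2$, the resolvent of the unitary $U(x)$ has norm at most $2/\gamma$. That of $U(u)$ therefore has norm at most $4/\gamma$. The circle encloses one simple eigenvalue $\lambda(u)$, which is within $\gamma/4$ of $\lambda(x)$.

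Contour integrals over this circle define the analytic operators $P(u)$ and $R(u)=(W-1)^{-1}Q$. They give

$$\|P\|\le2,\qquad\|W\|\le2,\qquad\|R\|\le10/\gamma,\qquad\|P'\|\le8e^{-|x|}/\sigma . \tag{S1}$$

Continue $\varphi$ into the strip by the equation $\varphi'=P'\varphi$. Define the analytic row vector $\varphi^*(u)=\langle\varphi(\bar u)|$. Grönwall's inequality gives

$$\|\varphi\|,\ \|\varphi^*\|\le C,\qquad\|\varphi'\|\le Ce^{-|x|}/\sigma . \tag{S2}$$

The identities $W\varphi=\varphi$, $P=\varphi\varphi^*$ and $\varphi^*\varphi'=0$ hold on the real axis, and hence throughout the strip.

### ii. Phase of one sweep

**Lemma 3.** *There are absolute constants $\kappa\in(0,1/2]$ and $C_0$ with the following property. Let $n\ge1$ be an integer with $\eta=C_0ne^{-n}/\sigma\le1$, and put*

$$\rho=\frac{\sigma}{8(n+1)},\qquad r=\kappa\gamma\rho .$$

*There is a function $f$, analytic for $|\delta|<r$ and real for real $\delta$, with $f(0)=0$ and $|f|\le C_0n/\sigma$, such that the following holds. If $u_1<\dots<u_L$ are the points in $[-n,n]$ of any grid with spacing $\delta\in(0,r)$, then*

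$$\|W(u_L)\cdots W(u_1)\psi(0)-e^{i(\theta+f(\delta))}\psi(0)\|\le\eta .$$

*Proof.* **Norms.** For $0\le j\le n+1$, define

$$|g|_j=\sup\{e^{|x|}\|g(u)\|:\ |\mathrm{Im}\,u|<\sigma/4-j\rho\}.$$

For complex $\delta$ with $|\delta|<r$, put $t=|\delta|/r$ and $(Dg)(u)=g(u-\delta)-g(u)$. Note that $|\delta|/\rho=\kappa\gamma t\le1/2$. Cauchy's estimate and Eq. (S2) give

$$|Dg|_{j+1}\le C\frac{|\delta|}{\rho}|g|_j,\qquad|D\varphi|_1\le C\frac{|\delta|}{\rho},\qquad|\varphi^*D\varphi|_1\le C\frac{|\delta|^2}{\rho\sigma}. \tag{S3}$$

The last bound uses $\varphi^*\varphi'=0$ to remove the first-order term.

**Iteration.** Starting from $\xi_0=0$, define

$$\chi_j=\varphi+\xi_j,\qquad\mu_j=\varphi^*D\chi_j,\qquad\xi_{j+1}=R\,(\mu_j\xi_j-WD\chi_j). \tag{S4}$$

These functions are jointly analytic in $u$ and $\delta$, and $P\xi_j=0$. We claim that, for small enough $\kappa$,

$$|\xi_{j+1}-\xi_j|_{j+1}\le(t/4)^{j+1},\qquad0\le j\le n. \tag{S5}$$

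For $j=0$, Eqs. (S1) and (S3) give $|\xi_1|_1\le C\kappa t$. Now assume the claim for all indices below $j$. Then $|\xi_i|_i\le t/3$ and $|\mu_i|_{i+1}\le C|\delta|/\rho$ for $i\le j$. We have $\xi_{j+1}-\xi_j=Ry_j$, where

$$y_j=(\mu_j-\mu_{j-1})\xi_j+\mu_{j-1}(\xi_j-\xi_{j-1})-WD(\xi_j-\xi_{j-1}).$$

Since $\mu_j-\mu_{j-1}=\varphi^*D(\xi_j-\xi_{j-1})$, Eq. (S3) gives

$$|y_j|_{j+1}\le C\frac{|\delta|}{\rho}\,|\xi_j-\xi_{j-1}|_j . \tag{S6}$$

Multiplying by $\|R\|\le10/\gamma$ gives a contraction factor $C\kappa t$, with $C$ independent of $j$ and $n$. Choosing $C\kappa\le1/4$ proves Eq. (S5).

**Approximate solution.** Put $\chi=\chi_n$ and $\mu=\mu_n$. Using $PWD\chi=\mu\varphi$ and Eq. (S4), we obtain

$$
\begin{aligned}
w(u)&:=W(u)\chi(u-\delta)-(1+\mu(u))\chi(u)\\
&=(W-1)\xi_n+QWD\chi-\mu\xi_n\\
&=(W-1)(\xi_n-\xi_{n+1})=-Qy_n .
\end{aligned}
$$

By Eqs. (S5) and (S6), $|w|_{n+1}\le C4^{-n}|\delta|/\rho$.

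Next, $\mu=\varphi^*D\varphi+\varphi^*D\xi_n$. Since $|\delta|/\sigma\le t$ and $|\xi_n|_n\le t/3$, we have $|\mu|_{n+1}\le Ct|\delta|/\rho$. This is at most $1/2$ for small $\kappa$. Therefore

$$\Phi(\delta)=\frac1\delta\int_{-\infty}^{\infty}\log\big(1+\mu(u)\big)\,du$$

is analytic for $|\delta|<r$, with $|\Phi|\le Ct/\rho$. In particular $\Phi(0)=0$.

**Propagation.** Now let $\delta$ be real and positive, and write $\eta'=ne^{-n}/\sigma$. Taking $C_0$ large makes $\eta'$ smaller than any required constant. Put $u_0=u_1-\delta$, $p_0=1$ and $p_k=\prod_{i=1}^k(1+\mu(u_i))$. Since $W$ is unitary on the real axis, telescoping gives

$$\|W(u_k)\cdots W(u_1)\chi(u_0)-p_k\chi(u_k)\|\le\sum_{i=1}^k|p_{i-1}|\,\|w(u_i)\| . \tag{S7}$$

Because $\sum_ie^{-|u_i|}\le C/\delta$, we have $\sum_i\|w(u_i)\|\le C\eta'\le1/2$. On the real axis $\xi_n\perp\varphi$, so $1\le\|\chi\|\le2$. Equation (S7) then gives $|p_k|\le2+\frac12\max_{i<k}|p_i|$, and hence $|p_k|\le4$. The right side of Eq. (S7) is thus at most $C\eta'$.

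**Evaluation of the product.** We use the trapezoidal bound of Ref. [21], Theorem 5.1. Suppose that $g$ is analytic for $|\mathrm{Im}\,u|<a$, tends to zero uniformly at infinity, and has $L^1$ norm at most $I$ on each horizontal line. Then

$$\Big|\delta\sum_{k\in\mathbb Z}g(u_0+k\delta)-\int_{\mathbb R} g\Big|\le\frac{2I}{e^{2\pi a/\delta}-1}.$$

Apply this to $g=\log(1+\mu)$, with $a=\sigma/8$ and $I\le C\delta/\rho$. Here $a/\delta\ge n+1$. The grid points outside $[-n,n]$ contribute at most $Ce^{-n}/\rho$ to $\sum_kg(u_0+k\delta)$. It follows that $p_L=e^{\Phi(\delta)}(1+O(\eta'))$.

By Eqs. (S2) and (S5), $\chi(u_0)$ is within $C\eta'$ of $\psi(0)$, and $\chi(u_L)$ is within $C\eta'$ of $e^{i\theta}\psi(0)$. Consequently

$$\|W(u_L)\cdots W(u_1)\psi(0)-e^{i\theta+\Phi(\delta)}\psi(0)\|\le C\eta' .$$

Unitarity forces $|e^{\Phi(\delta)}|=1+O(\eta')$, so we may replace $\Phi$ by $i\,\mathrm{Im}\,\Phi$. The function $f(\delta)=(\Phi(\delta)-\overline{\Phi(\bar\delta)})/2i$ has all the stated properties. ∎

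### iii. Extrapolation with unit weights

*Proof of Theorem 2.* A *sweep of step* $\delta<r/2$ is the circuit (2) with slices $U(s(k\delta))$, for all integers $k$ with $|k\delta|\le n$. The odd and the even slices each form a grid of spacing $2\delta$.

By Lemma 3, each branch returns to $\psi(0)^{\otimes2}$ within $2\eta$, up to a phase. These phases are $\theta+f(\delta)$ and $2\theta+2f(2\delta)$. Their difference is $\theta+F(\delta)$, where

$$F(\delta)=2f(2\delta)-f(\delta).$$

The function $F$ is analytic for $|\delta|<r/2$, with $F(0)=0$ and $|F|\le Cn/\sigma$. Conjugating a sweep by $X$ on the control qubit reverses the sign of the phase difference.

Let $p$ be a polynomial of degree less than $n$. Then $p(\delta_*\sin^2(\omega/2))$ is a trigonometric polynomial in $\omega$ of degree less than $n$. Also $\sum_{j=0}^{2n-1}(-1)^je^{i\pi mj/n}=0$ for integers $|m|<n$. Separating the term $j=0$ gives, in the notation of Eq. (4),

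$$\sum_{j=1}^{2n-1}c_j\,p(\delta_j)=p(0). \tag{S8}$$

Take $\delta_*=r/8$, and let $p$ be the Taylor polynomial of $F$ of degree $n-1$. Cauchy's estimate gives $|F-p|\le C4^{-n}n/\sigma$ on $[0,\delta_*]$. By Eq. (S8),

$$\Big|\sum_jc_j\big(\theta+F(\delta_j)\big)-\theta\Big|\le C4^{-n}n^2/\sigma .$$

Concatenate the $2n-1$ sweeps with signs $c_j$, and repeat the whole sequence $M$ times. Errors add under products of unitaries, so

$$|\langle x_0|x_1\rangle-e^{iM\theta}|\le CMn^2e^{-n}/\sigma . \tag{S9}$$

A choice $n=O(\log(2/(\sigma\varepsilon)))$ makes this at most $1/4$ for all $M\le2^K$, and also ensures $\eta\le1$.

Finally, $\sum_{j=1}^{2n-1}\csc^2(\pi j/2n)=(4n^2-1)/3$. One sequence therefore makes at most

$$\sum_j\Big(\frac{2n}{\delta_j}+1\Big)=O\Big(\frac{n^3}{\delta_*}\Big)=O\Big(\frac{n^4}{\sigma\gamma}\Big)$$

calls. Lemma 1 with $b=1$ gives Eq. (3). ∎

The two statements in the main text about runs of a single sequence follow from Eq. (S9) with $M=1$.

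## IV. Lower Bounds

### i. Hard loops

Work in the space with basis $|0\rangle,\dots,|d\rangle$. The reference loop is the constant $U_0=2|0\rangle\langle0|-\mathbb 1$. It has $\theta=0$ and belongs to every class in Theorem 3.

Choose $\ell\in\{1,\dots,d\}$, $a\in(0,1/2]$, an integer $k\ge1$ and a complex number $z$ with $|z|=1$. Let $\Pi$ be the projector onto $a|0\rangle+\sqrt{1-a^2}\,|\ell\rangle$. Define

$$
\begin{gathered}
T(s)=e^{2\pi iks\Pi},\qquad B(s)=T(s)|\ell\rangle\langle\ell|T(s)^{-1},\\
U(s)=U_0+2|\ell\rangle\langle\ell|+(z-1)B(s).
\end{gathered}
\tag{S10}
$$

This unitary has eigenvalue $1$ on $\psi(s)=T(s)|0\rangle$, eigenvalue $z$ on the range of $B(s)$, and eigenvalue $-1$ elsewhere. We have $\psi(0)=|0\rangle$, so copies of the initial state carry no information. Equation (1) gives $\theta=-2\pi ka^2$.

The hard instances have $z=e^{-i\omega}$ with $\omega\in[2\gamma,3\gamma]$, so that $\gamma\le|z-1|\le3\gamma$. They are unit-time evolutions of Hamiltonians with ground state $\psi(s)$.

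Put $E=\Pi|\ell\rangle\langle\ell|(\mathbb 1-\Pi)$, which has norm at most $a$. Then $B(s)$ equals a constant plus $e^{2\pi iks}E+e^{-2\pi iks}E^\dagger$, and $P+B$ is constant. For real $s$ this gives

$$\|B(s)|0\rangle\|\le2a,\qquad\|P'(s)\|\le2\pi ka . \tag{S11}$$

For complex $s$ and $j\ge1$ it gives

$$\|U^{(j)}(s)\|\le3\gamma a\,(2\pi k)^je^{2\pi k|\mathrm{Im}\,s|}. \tag{S12}$$

### ii. Forward calls add incoherently

**Lemma 4.** *Fix $a$ and $k$. For every algorithm with $q$ forward calls, there are $\ell$ and $\omega\in[2\gamma,3\gamma]$ such that its final states on $U$ and on $U_0$ differ in norm by at most $16a\sqrt{\gamma q}+2q/\sqrt d$.*

*Proof.* Defer all measurements. Let $\mathcal O$ and $\mathcal O_0$ be the two oracles, including the control qubit and the register holding $s$. Let $\mathcal B$ be the projector $|1\rangle\langle1|\otimes\sum_s|s\rangle\langle s|\otimes B(s)$. Then $\mathcal O$ is affine in $z$, and $\mathcal B\mathcal O=z\mathcal B$.

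Let $\Psi_t$ be the state just before call $t$ in the run with $\mathcal O_0$. It depends on neither $\ell$ nor $z$. Let $G_t(z)$ be the part of the circuit after call $t$, run with $\mathcal O$. The difference of the final states is

$$\sum_{t=1}^qG_t(z)(\mathcal O-\mathcal O_0)\Psi_t .$$

Write $\Pi_j=|j\rangle\langle j|$ on the register that the oracle acts on. By Eq. (S10),

$$(\mathcal O-\mathcal O_0)\Psi_t=(z-1)b_t+(\mathcal O-\mathcal O_0)\Pi_\ell\Psi_t,\qquad b_t=\mathcal B\,\Pi_0\Psi_t .$$

The vector $b_t$ does not depend on $z$, and $\|b_t\|\le2a$ by Eq. (S11). Since $\sum_\ell\sum_t\|\Pi_\ell\Psi_t\|\le q\sqrt d$, we can fix $\ell$ so that the terms containing $\Pi_\ell$ contribute at most $2q/\sqrt d$ in total, for every $z$.

For $t<t'$ we have $G_t=G_{t'}\mathcal O\,Z(z)$. Here $Z$ is a polynomial in $z$, because no inverse is called. Since $b_{t'}$ lies in the range of $\mathcal B$,

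$$\langle G_{t'}b_{t'}|G_tb_t\rangle=\langle b_{t'}|\mathcal O\,Z(z)\,b_t\rangle=z\,\langle b_{t'}|Z(z)\,b_t\rangle .$$

This polynomial has no constant term, so its average over the whole unit circle is zero. The average of $\|\sum_tG_tb_t\|^2$ is therefore $\sum_t\|b_t\|^2\le4qa^2$.

The allowed arc is a fraction $\gamma/2\pi$ of the circle. It thus contains a point where $\|\sum_tG_tb_t\|^2\le8\pi qa^2/\gamma$. Multiplying by $|z-1|^2\le9\gamma^2$ and using $\sqrt{72\pi}<16$ proves the lemma. ∎

### iii. Choice of parameters

*Proof of Theorem 3.* Choose $a$ so that $2\pi ka^2=3\varepsilon$. The two Berry phases then differ by $3\varepsilon$, so a successful algorithm must produce final states at distance at least $1/3$. By Lemma 4, either $q\ge\sqrt d/12$ or

$$q=\Omega\Big(\frac1{\gamma a^2}\Big)=\Omega\Big(\frac{k}{\gamma\varepsilon}\Big). \tag{S13}$$

For $d$ of the order of the square of this bound or larger, Eq. (S13) holds in both cases. It remains to take $k$ as large as each class permits. Each choice below has $k\ge1$ for small $\varepsilon$.

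(a) The speed is at most $2\pi ka=\sqrt{6\pi k\varepsilon}$. Take $k=\lfloor v^2/(6\pi\varepsilon)\rfloor$.

(b) By Eq. (S12), it suffices that $27\varepsilon(2\pi k)^{2\beta-1}\le1$. Take $k=\lfloor(27\varepsilon)^{-1/(2\beta-1)}/(2\pi)\rfloor$.

(c) By Eq. (S12), it suffices that $54\pi k\sigma^2\varepsilon\,e^{4\pi k\sigma}\le1$. Take $k=\lfloor\log(1/(\sigma\varepsilon))/(8\pi\sigma)\rfloor$. The left side is then at most $\frac{27}{4}\sqrt{\sigma\varepsilon}\,\log(1/(\sigma\varepsilon))$, which is below one for small $\varepsilon$.

For the last statement, take $d=1$, $\omega=2\gamma$ and $k=\lceil1/\sigma\rceil$. By Eq. (S12), the loop (S10) is $\sigma$-analytic whenever $a\le a_0=e^{-4\pi}/(12\pi)$. For small $\varepsilon$, choose $a,a'\in[a_0/2,a_0]$ with $2\pi k(a'^2-a^2)=3\varepsilon$.

Then $|a-a'|=O(\varepsilon/k)$, and $\|\partial_aB(s)\|\le C$ for real $s$. The two oracles therefore differ by $O(\gamma\varepsilon/k)$ in operator norm, and so do their inverses. Separating the final states by $1/3$ requires $\Omega(k/(\gamma\varepsilon))=\Omega(1/(\sigma\gamma\varepsilon))$ calls. ∎
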